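\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\pmb{B}_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal kernel conditions for operator-valued commutators]{Optimal kernel conditions for the Schatten class property of operator-valued commutators}
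\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular integral operators $T$ on $\R^n$ for which the Schatten $p$-norm of $[T,M_b]$ is equivalent to the Besov norm of an operator-valued symbol $b$.

For $p\ge2$ no smoothness of the kernel is needed. In the remaining nontrivial case, $n=1$ and $1<p<2$, the equivalence holds for all non-degenerate kernels with modulus of continuity $\omega$ if and only if $\int_0^1\omega(t)^pt^{p/2-2}dt<\infty$. For $\alpha$-H\"older kernels the exact range is therefore $p>2/(1+2\alpha)$. At the endpoint the weak type estimate holds and the strong one fails. This settles a question of Wei and Zhang for all $p>1$.

For translation invariant operators we remove every assumption on the kernel and give a necessary and sufficient condition on the multiplier, for all $n<p<\infty$. In particular, a nonconstant homogeneous multiplier obeys the Janson--Wolff theorem if and only if it belongs to the Bessel potential space $H^{n/p}_p(\mathbb S^{n-1})$. Rough kernels with $\Omega\in L_{p'}(\mathbb S^{n-1})$ are covered, and the exponent $p'$ is sharp.
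\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schatten class theory of commutators grew out of that of Hankel operators. Peller showed that a Hankel operator lies in $S_p$ exactly when its symbol lies in a Besov space, which also settles the case of the Hilbert transform (see \cite{Pe}). Janson and Wolff \cite{JW} treated smooth homogeneous kernels on $\R^n$, $n\ge2$, and found that only constant symbols survive when $p\le n$. Their work was continued by Janson and Peetre \cite{JP} and by Rochberg and Semmes \cite{RS}. More recently, Wei and Zhang \cite{WZ1} allowed standard kernels and operator-valued symbols. Our aim is to find out how much must be assumed about the singular integral for such a characterization to hold.

We begin with the setting. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and put $\N=B(L_2(\R^n))\otimes\M$. For $T\in B(L_2(\R^n))$ and a locally integrable function $b:\R^n\to L_p(\M)$, let $C_{T,b}=TM_b-M_bT$; its precise meaning is given in Subsection \ref{ss:forms}. The Besov space $\B=\pmb B_p(\R^n,L_p(\M))$ consists of those $b$ with
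\[
\|b\|_{\B}=\Big(\iint\frac{\|b(x)-b(y)\|_{L_p(\M)}^p}{|x-y|^{2n}}\,dx\,dy\Big)^{1/p}<\infty .
\]
For $1\le p\le n$ it contains only constants \cite[Section 6.4]{WZ1}. We consider two properties of $T$, in which $\M$ is arbitrary and the constants do not depend on $\M$ or $b$.
\begin{itemize}
\item[$(U_p)$] If $b\in\B$, then $C_{T,b}\in L_p(\N)$ and $\|C_{T,b}\|_{L_p(\N)}\lesssim\|b\|_{\B}$.
\item[$(L_p)$] If $b$ is locally integrable and $C_{T,b}\in L_p(\N)$, then $\|b\|_{\B}\lesssim\|C_{T,b}\|_{L_p(\N)}$.
\end{itemize}

A \emph{singular integral operator} is an operator $T\in B(L_2(\R^n))$ such that $Tf(x)=\int K(x,y)f(y)dy$ off the support of $f$, where $K$ is measurable and
\begin{equation}\label{size}
|K(x,y)|\le C|x-y|^{-n}.
\end{equation}
A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The kernel \emph{has modulus $\omega$} if, whenever $|x-y|>2|x-x'|$,
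\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C}{|x-y|^{n}}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big).
\end{equation}
Standard kernels are those with modulus $t^\alpha$, $0<\alpha\le1$. We call $K$ \emph{non-degenerate} if there are $A,c>0$ with the following property. Every cube $Q$ has a translate $\tilde Q$ with $\ell(Q)\le\operatorname{dist}(Q,\tilde Q)\le A\ell(Q)$ such that, for some unimodular constant $\theta$,
\begin{equation}\label{nondeg}
\re(\theta K)\ge c|Q|^{-1}\quad\text{a.e.\ on }\tilde Q\times Q,\text{ or a.e.\ on }Q\times\tilde Q .
\end{equation}
Standard kernels that are non-degenerate in the pointwise sense of \cite{WZ1} satisfy \eqref{nondeg}; see \cite[Section 9.1]{WZ1}. The main result of Wei and Zhang on commutators is the following \cite[Theorems 1.6 and 1.7]{WZ1}.

\begin{thm}\label{thm:WZ}
Let $T$ be a singular integral operator whose kernel has modulus $t^\alpha$. Then $(U_p)$ holds for $p>n\ge2$, and for $p>\frac2{1+\alpha}$ when $n=1$. If the kernel is non-degenerate in the pointwise sense, then $(L_p)$ holds for $1<p<\infty$.
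\end{thm}

They left open whether $(U_p)$ holds for smaller $p$ when $n=1$. For scalar symbols they later reached all $p>1$ when $\alpha\ge\frac12$, and raised the question again for $\alpha<\frac12$ \cite{WZ2}. The best known range for scalar symbols is Hyt\"onen's $p>\max\{1,\frac2{1+2\alpha}\}$. It was proved in \cite{Hy2} within a theory on spaces of homogeneous type, which also treats other moduli, and it reappears in \cite{HQ}. To our knowledge it was not known whether any restriction beyond $p>1$ is needed.

Our first two theorems determine the exact amount of smoothness.

\begin{thm}\label{thm:A}
Let $1<p<\infty$ and let $T$ be a singular integral operator.
\begin{enumerate}
\item If $p\ge2$, then $(U_p)$ holds. If $n=1$ and $1<p<2$, then $(U_p)$ holds provided that $K$ has a modulus $\omega$ with
\begin{equation}\label{szasz}
\int_0^1\omega(t)^p\,t^{p/2-2}\,dt<\infty .
\end{equation}
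\item If $K$ is non-degenerate, then $(L_p)$ holds.
\end{enumerate}
\end{thm}

When $n\ge2$ and $1<p<2$, property $(U_p)$ is trivial, so no case is missing.

\begin{thm}\label{thm:B}
Let $n=1$, $1<p<2$, and let $\omega$ be a modulus.
\begin{enumerate}
\item If \eqref{szasz} fails, there is a singular integral operator $T$ with a non-degenerate convolution kernel of modulus $\omega$ such that, for every $\M$, $C_{T,b}\in L_p(\N)$ only if $b$ is constant.
\item The estimate $\|C_{T,b}\|_{L_{p,\infty}(\N)}\lesssim_{T}\|b\|_{\B}$ holds for all singular integral operators with kernel of modulus $\omega$ if and only if $\omega(t)=O(t^{1/p-1/2})$ as $t\to0$.
\end{enumerate}
\end{thm}

Taking $\omega(t)=t^\alpha$ answers the question of Wei and Zhang for $p>1$.

\begin{cor}
Let $n=1$, $0<\alpha\le1$ and $1<p<\infty$. The equivalence $\|C_{T,b}\|_{L_p(\N)}\approx\|b\|_{\B}$ holds for all singular integral operators with non-degenerate kernel of modulus $t^\alpha$ if and only if $p>\frac2{1+2\alpha}$. If $\alpha<\frac12$ and $p=\frac2{1+2\alpha}$, the upper estimate holds with $L_{p,\infty}(\N)$ in place of $L_p(\N)$.
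\end{cor}

Thus the Janson--Wolff cut-off also occurs on the line, where it is caused by the roughness of the kernel. Parts of Theorem \ref{thm:A} are known for scalar symbols. The upper bound under \eqref{size} alone goes back to the method of \cite{JW} for $p>2$. Lower bounds without smoothness are known when the kernel takes its values in a narrow sector; see \cite{HW,Hy3}. Condition \eqref{nondeg} allows any sector of opening less than $\pi$.

These theorems are optimal for classes of kernels. One would prefer a condition that is necessary and sufficient for each individual operator. We obtain one for all translation invariant operators $T=m(D)$, $m\in L_\infty(\R^n)$, whose kernels may be distributions. Put $s=n/p$ and $\delta_hm=m(\cdot+h)-m$. For $h\ne0$ and a finitely supported sequence $\beta=(\beta_k)_{k\in\Z}$, define
\[
\Gamma_m(h,\beta)=\bigg\|\Big(\sum_{k}|\beta_k|^2\,\frac{|\delta_{2^kh}m|^2}{|2^kh|^{2s}}\Big)^{1/2}\bigg\|_{L_p(\R^n)} .
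\]

\begin{thm}\label{thm:C}
Let $n\ge1$, $n<p<\infty$, $m\in L_\infty(\R^n)$ and $T=m(D)$.
\begin{enumerate}
\item $T$ satisfies $(U_p)$ if and only if $\Gamma_m(h,\beta)\lesssim\|\beta\|_{\ell_p}$ uniformly in $h$ and $\beta$.
\item $T$ satisfies both $(U_p)$ and $(L_p)$ if and only if $\Gamma_m(h,\beta)\approx\|\beta\|_{\ell_p}$ uniformly in $h$ and $\beta$.
\end{enumerate}
In both parts, the condition on $m$ already follows from the corresponding estimates for scalar Schwartz functions $b$.
\end{thm}

Compare the $\ell_2$ and $\ell_p$ norms inside $\Gamma_m$. For $p\le2$ the upper condition reduces to $\|\delta_hm\|_p\lesssim|h|^s$, and for $p\ge2$ the lower condition reduces to $\|\delta_hm\|_p\gtrsim|h|^s$.

For homogeneous multipliers the criterion becomes a classical function space. If $m$ is homogeneous of degree $0$, we write $m\in H^s_p(\mathbb S^{n-1})$ when $\zeta m$ lies in the Bessel potential space $H^s_p(\R^n)$ for all $\zeta\in C_c^\infty(\R^n\setminus\{0\})$.

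\begin{thm}\label{thm:D}
Let $2\le n<p<\infty$, let $m\in L_\infty(\R^n)$ be nonconstant and homogeneous of degree $0$, and let $T=m(D)$. The following are equivalent:
\begin{enumerate}
\item $T$ satisfies $(U_p)$ and $(L_p)$;
\item $\|C_{T,b}\|_{S_p}\lesssim\|b\|_{\B}$ for all scalar Schwartz functions $b$;
\item $m\in H^{n/p}_p(\mathbb S^{n-1})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rough}
Let $2\le n<p<\infty$, and let $\Omega\in L_{p'}(\mathbb S^{n-1})$ be nonzero with mean zero. Then convolution with $\mathrm{p.v.}\,\Omega(z/|z|)|z|^{-n}$ satisfies $(U_p)$ and $(L_p)$. The exponent $p'$ cannot be lowered.
\end{cor}

Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} appear to be new even for $\M=\mathbb C$. The closest result for general multipliers that we know is due to Frank \cite{Fr}. It gives scalar upper bounds in terms of $\nabla b$ and $\nabla m$, and does not concern Besov symbols. We do not obtain a criterion for individual operators that are not translation invariant, and we do not treat $p\le1$.

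The paper is arranged as follows. Section \ref{s:pre} collects background. Theorem \ref{thm:A} is proved in Section \ref{s:A}, without the dyadic representation theorem and without medians. Theorem \ref{thm:B} is proved in Section \ref{s:B}, starting from the classical use of Rudin--Shapiro polynomials to show that the theorems of Bernstein and Sz\'asz are sharp (see \cite{Ka}). Section \ref{s:key} contains the main tool for multipliers, Proposition \ref{prop:key}. It rests on the noncommutative Burkholder inequality for the block diagonal subalgebras of $\N$, which makes it essential to use noncommutative martingales even for scalar symbols. Sections \ref{s:C} and \ref{s:D} prove Theorems \ref{thm:C} and \ref{thm:D}.

Implicit constants may depend on $n$, the exponents, $T$, $\omega$ and fixed auxiliary functions. We write $p'=p/(p-1)$, and $\|\cdot\|_p$ denotes the norm of $\ell_p$, $S_p$, $L_p(\R^n)$, $L_p(\M)$, $L_p(\R^n,L_p(\M))$ or $L_p(\N)$, as the object dictates. A function and the operator of multiplication by it are denoted by the same letter.

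\section{Preliminaries}\label{s:pre}

\subsection{Noncommutative $L_p$-spaces and martingales}
We use duality and real and complex interpolation of noncommutative $L_p$-spaces as in \cite{PX}. The weak space is defined by $\|x\|_{p,\infty}^p=\sup_{t>0}t^p\tau(\one_{(t,\infty)}(|x|))$. For $p>1$ it is normable and is a dual space.

For $A\in L_p(\N)$ and $f,g\in L_2(\R^n)$, the partial trace $\la g,Af\ra$ belongs to $L_p(\M)$. For $\lambda\in L_{p'}(\M)$, the \emph{slice} $A_\lambda$ is defined by $\la g,A_\lambda f\ra=\tau(\la g,Af\ra\lambda)$. By duality, $\|A_\lambda\|_{S_p}\le\|A\|_p\|\lambda\|_{p'}$.

We need two martingale inequalities in their semifinite form. Let $\E_0,\dots,\E_N$ be the trace preserving conditional expectations of an increasing filtration of $\N$, and let $2\le q<\infty$. If $\E_ix_i=x_i$ and $\E_{i-1}x_i=0$, the Burkholder inequality of Junge and Xu \cite{JX} gives
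\begin{equation}\label{burk}
\Big\|\sum_ix_i\Big\|_q\lesssim\Big(\sum_i\|x_i\|_q^q\Big)^{1/q}+\Big\|\sum_i\E_{i-1}(x_i^*x_i)\Big\|_{q/2}^{1/2}+\Big\|\sum_i\E_{i-1}(x_ix_i^*)\Big\|_{q/2}^{1/2}.
\end{equation}
If $y_i\ge0$, Junge's dual Doob inequality \cite{Ju} gives
\begin{equation}\label{doob}
\Big\|\sum_i\E_iy_i\Big\|_{q/2}\lesssim\Big\|\sum_iy_i\Big\|_{q/2}.
\end{equation}

\subsection{Besov spaces}
Let $\D_k$ be the family of dyadic cubes of side $2^{-k}$. Let $\mathbb E_k$ be the corresponding conditional expectation and $d_k=\mathbb E_k-\mathbb E_{k-1}$. We write $b_I$ for the mean of $b$ on $I$ and $\hat I$ for the parent of $I$. For cubes of the same generation, $I\sim J$ means that their closures meet.

\begin{lem}\label{lem:besov}
Let $1<p<\infty$ and let $b$ be locally integrable. Then
\[
\sum_k2^{kn}\|d_kb\|_p^p=\sum_L\|b_L-b_{\hat L}\|_p^p\lesssim\sum_{I\sim J}\|b_I-b_J\|_p^p\approx\|b\|_{\B}^p .
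\]
If $b\in\B$, then $\mathbb E_kb\to b$ in $L_2^{\rm loc}(\R^n,L_p(\M))$.
\end{lem}

\begin{proof}
The first inequality holds because $b_{\hat L}$ is the average of $b_{L'}$ over the children $L'$ of $\hat L$. Jensen's inequality and $\sum_{I\sim J}|I|^{-2}\one_I(x)\one_J(y)\lesssim|x-y|^{-2n}$ give $\sum_{I\sim J}\|b_I-b_J\|_p^p\lesssim\|b\|_{\B}^p$.

Conversely, the region $2^{-k-1}<|x-y|\le2^{-k}$ contributes to $\|b\|_{\B}^p$ at most a constant times
\[
\sum_{I\sim J\in\D_k}\|b_I-b_J\|_p^p+2^{kn}\|b-\mathbb E_kb\|_p^p .
\]
Since $2^{kn/p}\|b-\mathbb E_kb\|_p\le\sum_{j\ge1}2^{-jn/p}\,2^{(k+j)n/p}\|d_{k+j}b\|_p$, summation in $k$ gives the reverse inequality.

Finally, for $q=\max\{p,2\}$ the norm of $d_kb$ in $L_q(\R^n,L_p(\M))$ is $\lesssim2^{-kn/q}\|b\|_{\B}$.
\end{proof}

We put $e_h(x)=e^{2\pi ih\cdot x}$ and $\hat f(\xi)=\int f\bar e_\xi$. The inverse transform is $\check f$, and $m(D)f=(m\hat f)^\vee$. Thus $m(D)e_h=e_hm(D+h)$. Let $\Phi_{[t]}=t^{-n}\Phi(\cdot/t)$.

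Fix a radially nonincreasing $\varphi\in C_c^\infty$ that equals $1$ on $|z|\le\frac12$ and vanishes for $|z|\ge1$. Put $\psi=\varphi-\varphi(2\,\cdot)$, $\Psi=\hat\psi$ and $\Psi_l=\Psi_{[2^l]}$. For $p>n$ and $b\in\B$,
\begin{equation}\label{LP}
\|b\|_{\B}^p\approx\sum_k2^{kn}\|\psi(2^{-k}D)b\|_p^p,\qquad\|b(\cdot+h)-b\|_p\lesssim|h|^{s}\|b\|_{\B}.
\end{equation}
If $b$ has polynomial growth and the sum is finite, then $b$ differs from an element of $\B$ by a polynomial. These facts are standard \cite{Tr}, and their proofs apply to Banach-valued functions.

By duality and the Hardy--Littlewood maximal theorem, for $1\le r<\infty$, $\Phi\in\Sch(\R^n)$, functions $w_l\ge0$ and arbitrary $t_l>0$,
\begin{equation}\label{max}
\Big\|\sum_lw_l*|\Phi_{[t_l]}|\Big\|_r\lesssim\Big\|\sum_lw_l\Big\|_r .
\end{equation}

\subsection{Commutators as forms}\label{ss:forms}
We regard $C_{T,b}$ as the $L_p(\M)$-valued form
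\begin{equation}\label{form}
\la g,C_{T,b}f\ra=\int b\,\big(f\,\overline{T^*g}-\bar g\,Tf\big)\,dx .
\end{equation}
If $b\in L_2^{\rm loc}$, it is defined for all bounded $f,g$ with compact support. In $(U_p)$ we prove that it is represented on all such pairs by an element of $L_p(\N)$.

In $(L_p)$ we assume such a representation only on a smaller class of pairs, on which \eqref{form} makes sense for $b\in L_1^{\rm loc}$. For a singular integral operator, these are the pairs with disjoint supports; there the form has kernel $K(x,y)(b(y)-b(x))$. In Theorems \ref{thm:C} and \ref{thm:D} and Corollary \ref{cor:rough}, they are the pairs $f,g\in C_c^\infty$.

Note that $(C_{T,b})_\lambda=C_{T,\tau(b\lambda)}$. If $T$ commutes with translations, then $C_{T,b*\phi}$ is an average of translates of $C_{T,b}$. Hence $\|C_{T,b*\phi}\|_p\le\|\phi\|_1\|C_{T,b}\|_p$ for $\phi\in C_c^\infty$.

\begin{lem}\label{lem:diag}
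Let $b\in L_2^{\rm loc}(\R^n,L_p(\M))$, let $(T_N)$ be bounded in $B(L_2(\R^n))$, and let $f,g$ be bounded with compact support. Then
\[
\lim_{N\to\infty}\sum_{I\sim J\in\D_N}\la g\one_I,C_{T_N,b}(f\one_J)\ra=0 .
\]
\end{lem}

\begin{proof}
In each term replace $b$ by $b-b_I$. By the Cauchy--Schwarz inequality, the norm of the sum is at most a constant times $(\sum_I\int_{3I}\|b(x)-b_I\|_p^2dx)^{1/2}$, where $I\in\D_N$ meets the support of $g$. This tends to $0$, by approximating $b$ with continuous functions.
\end{proof}

Let $\W$ be the set of \emph{Whitney pairs} $(I,J)$, that is, cubes of the same generation with $I\not\sim J$ and $\hat I\sim\hat J$. The rectangles $I\times J$ partition the complement of the diagonal, and $|x-y|\approx\ell(I)$ on each of them. By Lemma \ref{lem:diag}, for $b\in\B$ the form $C_{T,b}$ is a limit of finite sums $\sum\one_IC_{T,b}\one_J$ over Whitney pairs. By weak$^*$ compactness, an estimate for $C_{T,b}$ in $L_p(\N)$ or $L_{p,\infty}(\N)$ follows from the same estimate for all such finite sums.

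\section{Proof of Theorem \ref{thm:A}}\label{s:A}

\subsection{The sufficiency for $p\ge2$}
Let $d\mu=|x-y|^{-2n}dx\,dy$.

\begin{lem}\label{lem:size}
Let $2\le p<\infty$ and $F\in L_p(\mu,L_p(\M))$. The operator $A$ with kernel $F(x,y)|x-y|^{-n}$ satisfies $\|A\|_p\lesssim\|F\|_{L_p(\mu,L_p(\M))}$.
\end{lem}

\begin{proof}
By density we may take $F$ simple, compactly supported off the diagonal, with values in $L_1(\M)\cap\M$. By interpolation we may take $p$ to be an even integer. Put $x_{p+1}=x_1$, $r_i=|x_i-x_{i+1}|$ and $t_i=\|F(x_i,x_{i+1})\|_p+\|F(x_{i+1},x_i)\|_p$. Expanding the trace of $(A^*A)^{p/2}$ and using H\"older's inequality in $\M$, we get
\[
\|A\|_p^p\le\int\prod_{i=1}^pt_ir_i^{-n}\,dx_1\cdots dx_p .
\]
Let $\eps=n/p$. The inequality of arithmetic and geometric means gives
\[
\prod_it_i\le\frac1p\sum_it_i^p\,(r_1\cdots r_p)^{\eps}\,r_i^{-p\eps}.
\]
By symmetry it suffices to treat $i=1$. Since $(p-1)\eps<n$, the composition formula for Riesz potentials gives
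\[
\int\prod_{i=2}^pr_i^{\eps-n}\,dx_3\cdots dx_p=c\,r_1^{(p-1)\eps-n}.
\]
What remains is $c\iint t_1^pr_1^{-2n}dx_1dx_2$.
\end{proof}

Apply the lemma to $F(x,y)=|x-y|^nK(x,y)(b(y)-b(x))$, restricted to finitely many Whitney rectangles. This proves Theorem \ref{thm:A}(1) for $p\ge2$.

\subsection{The sufficiency for $1<p<2$}
For a modulus $\omega$ put
\begin{equation}\label{wi}
w_i=2^{i(1/p-1/2)}\omega(2^{-i}),\qquad i\ge0 .
\end{equation}
Then \eqref{szasz} means that $w\in\ell_p$. The next proposition therefore completes the proof of Theorem \ref{thm:A}(1). It also gives the ``if'' part of Theorem \ref{thm:B}(2).

\begin{prop}
Let $n=1$ and $1<p<2$, and let $K$ have modulus $\omega$. Then
\[
\|C_{T,b}\|_p\lesssim\|w\|_p\|b\|_{\B},\qquad\|C_{T,b}\|_{p,\infty}\lesssim\|w\|_\infty\|b\|_{\B}.
\]
\end{prop}

\begin{proof}
Fix a finite set of Whitney pairs. For $j\ge0$, let $\Lambda_j$ be the set of triples $\gamma=(I,J,L)$, where $(I,J)$ is one of these pairs and $L\subset I$ is dyadic with $|L|=2^{-j}|I|$. For $\beta=(\beta_\gamma)\subset L_p(\M)$ put
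\[
\Theta_j\beta=\sum_{\gamma\in\Lambda_j}\one_LT\one_J\otimes\beta_\gamma .
\]
We claim that
\begin{equation}\label{theta}
\|\Theta_j\beta\|_p\lesssim2^{-j/2}\|w\|_p\|\beta\|_p,\qquad\|\Theta_j\beta\|_{p,\infty}\lesssim2^{-j/2}\|w\|_\infty\|\beta\|_p,
\end{equation}
where $\|\beta\|_p^p=\sum_\gamma\|\beta_\gamma\|_p^p$.

For $J\in\D_k$, let $P_{J,0}=\one_J\mathbb E_k$ and $P_{J,i}=\one_Jd_{k+i}$ for $i\ge1$. These projections are mutually orthogonal, they add up to $\one_J$, and $P_{J,i}$ has rank at most $2^i$. By \eqref{size} and \eqref{smooth}, the kernel of $\one_ITP_{J,i}$ is $O(\omega(2^{-i})/|I|)$. Hence the operators
\[
U_{\gamma,i}=2^{(i+j)/2}\,\omega(2^{-i})^{-1}\,\one_LTP_{J,i}
\]
satisfy $\|U_{\gamma,i}\|_2^2\lesssim2^i$. By the rank bound, $\|U_{\gamma,i}\|_1\lesssim2^i$. They are pairwise orthogonal in $S_2$, because the rectangles $L\times J$ are disjoint and the $P_{J,i}$ are orthogonal.

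Let $\mathcal A$ be the algebra of bounded families $x=(x_{\gamma,i})$ in $\M$, with trace $\sum_{\gamma,i}2^i\tau(x_{\gamma,i})$. The map $Vx=\sum U_{\gamma,i}\otimes x_{\gamma,i}$ is then bounded from $L_q(\mathcal A)$ to $L_q(\N)$ for $q=1,2$. By interpolation it is bounded on $L_p$ and on $L_{p,\infty}$. Now $\Theta_j\beta=2^{-j/2}Vx$ with $x_{\gamma,i}=2^{-i/p}w_i\beta_\gamma$, and $\|x\|_p=\|w\|_p\|\beta\|_p$. Moreover, for $t>0$,
\[
\sum_{\gamma,i}2^i\,\tau\big(\one_{(t,\infty)}(2^{-i/p}|\beta_\gamma|)\big)\le2t^{-p}\|\beta\|_p^p,
\]
so $\|x\|_{p,\infty}\lesssim\|w\|_\infty\|\beta\|_p$. This proves \eqref{theta}.

With $T_{IJ}=\one_IT\one_J$ we have
\[
\one_IC_{T,b}\one_J=(b_J-b_I)T_{IJ}-(b-b_I)T_{IJ}+T_{IJ}(b-b_J).
\]
The first terms add up to $\Theta_0\beta$ with $\beta_\gamma=b_J-b_I$, and $\|\beta\|_p\lesssim\|b\|_{\B}$ by Jensen's inequality. Next, $(b-b_I)\one_I=\sum_{L\subsetneq I}(b_L-b_{\hat L})\one_L$. So the second terms add up to $-\sum_{j\ge1}\Theta_j\beta^j$ with $\beta^j_\gamma=b_L-b_{\hat L}$. Each $L$ occurs in at most three triples of $\Lambda_j$, so $\|\beta^j\|_p\lesssim\|b\|_{\B}$ by Lemma \ref{lem:besov}. The third terms are the adjoints of terms of the second kind for $T^*$ and $b^*$. Summing \eqref{theta} over $j$ finishes the proof.
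\end{proof}

\subsection{The necessity}
We follow the scheme of \cite{RS,WZ1}: oscillations are detected by rank one tests, which are then summed by duality. The following lemma takes the place of the complex median method.

\begin{lem}\label{lem:osc}
Let $X,Y$ be probability spaces. Let $k$ be measurable on $X\times Y$ with $|k|\le1$ and $\re k\ge c>0$. For complex $u\in L_1(X)$ and $v\in L_1(Y)$ put
\[
N=\sup_{|f|,|g|\le1}\Big|\iint(u(x)-v(y))\,k(x,y)f(x)g(y)\,dx\,dy\Big| .
\]
Then $\inf_{z\in\C}\|u-z\|_1\lesssim_cN$.
\end{lem}

\begin{proof}
Put $W=u(x)-v(y)$. The function $\Xi(z)=\bar ze^{-|z|^2}$ is the Fourier transform of an integrable function on $\C$. Hence $\Xi(W/t)$ is an integral of products of a unimodular function of $x$ and a unimodular function of $y$, with total mass independent of $t>0$. It follows that $|\iint Wk\,\Xi(W/t)|\lesssim N$. Taking real parts,
\[
\iint t^{-1}|W|^2e^{-|W|^2/t^2}\lesssim_cN .
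\]
So $\{t<|W|\le2t\}$ has probability $\lesssim_cN/t$. Summing over $2^jt$, $j\ge0$, the same holds for $\{|W|>t\}$. If $N=0$ we are done.

Otherwise, choose $t\approx_cN$ so that $\{|W|>t\}$ has probability at most $\frac12$. By Fubini's theorem there is $z=u(x_0)$ such that $G=\{|v-z|\le t\}$ has measure at least $\frac12$. Let $E=\{|u-z|>2t/c\}$, $g=\one_G$ and $f=\one_E\overline{(u-z)}/|u-z|$. On $E\times G$,
\[
\re(Wkf)\ge c|u-z|-t\ge\tfrac c2|u-z| .
\]
Thus $\int_E|u-z|\le4N/c$, and $\|u-z\|_1\le4N/c+2t/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $\gamma=(I,J)$ with $I\sim J$, and put $Q_\gamma=3I$. Choose $\lambda_\gamma$ of norm one in $L_{p'}(\M)$ with $\tau((b_I-b_J)\lambda_\gamma)=\|b_I-b_J\|_p$. Apply Lemma \ref{lem:osc} to the restrictions of $\tau(b\lambda_\gamma)$ to $Q_\gamma$ and $\tilde Q_\gamma$, with $k$ a multiple of $\theta|Q_\gamma|K$ or of its transpose. We obtain functions $f_\gamma,g_\gamma$ bounded by $1$, one supported in $Q_\gamma$ and the other in $\tilde Q_\gamma$, such that
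\begin{equation}\label{test}
\|b_I-b_J\|_p\lesssim|Q_\gamma|^{-1}\|\la g_\gamma,C_{T,b}f_\gamma\ra\|_p .
\end{equation}
For a finitely supported family $(y_\gamma)$ in $L_q(\M)$, let $B$ be the operator with kernel $\sum_\gamma|Q_\gamma|^{-1}f_\gamma(x)\overline{g_\gamma(y)}\,y_\gamma$. Then
\[
\|B\|_q^q\lesssim\sum_\gamma\|y_\gamma\|_q^q,\qquad1\le q<\infty .
\]
For $q=1$ this is the triangle inequality. For $q\ge2$ it follows from Lemma \ref{lem:size}. Indeed, $|x-y|\approx\ell(Q_\gamma)$ on the rectangles $Q_\gamma\times\tilde Q_\gamma$, so they have bounded overlap and bounded $\mu$-measure. The other values of $q$ follow by interpolation.

Take $q=p'$ and pair $B$ with $C_{T,b}$. By duality, the right sides of \eqref{test} have $\ell_p$ norm $\lesssim\|C_{T,b}\|_p$. Lemma \ref{lem:besov} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{s:B}

Let $C^\omega$ be the Banach space of $1$-periodic functions $f$ with $|f(x)-f(y)|\lesssim\omega(|x-y|)$. The next lemma is of a classical type \cite{Ka}. We prove it because $\omega$ is an arbitrary modulus. The sequence $w$ is that of \eqref{wi}.

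\begin{lem}\label{lem:RS}
Let $1<p<2$. If $w\notin\ell_p$, some $f\in C^\omega$ has Fourier coefficients $\hat f\notin\ell_p$. If $w\notin\ell_\infty$, some $f\in C^\omega$ has $\hat f\notin\ell_{p,\infty}$.
\end{lem}

\begin{proof}
By the closed graph theorem it suffices to show that the Fourier coefficients are unbounded on the unit ball of $C^\omega$. Put $\vartheta=\frac1p-\frac12\in(0,\frac12)$ and $\omega_i=\omega(2^{-i})$. With Rudin--Shapiro signs, the polynomials $P_i=2^{-i/2}\sum_{2^i\le N<2^{i+1}}\pm e_N$ are uniformly bounded. By Bernstein's inequality,
\[
|P_i(x)-P_i(y)|\lesssim\min\{1,2^i|x-y|\}.
\]
So $\omega_iP_i$ is bounded in $C^\omega$. Its coefficients have norm $w_i$ in both $\ell_p$ and $\ell_{p,\infty}$, which proves the second assertion.

Fix $N$. Call $i\in[0,N]$ \emph{dominant} if $w_j\le2^{\vartheta|i-j|/2}w_i$ for all $j\in[0,N]$. Given $j$, an index $i$ maximizing $2^{-\vartheta|i-j|/2}w_i$ is dominant, by the triangle inequality, and it satisfies $w_j\le2^{-\vartheta|i-j|/2}w_i$. Hence
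\[
\sum_{j\le N}w_j^p\lesssim\sum_{i\text{ dominant}}w_i^p=\|\hat f\|_p^p,\qquad\text{where }f=\sum_{i\text{ dominant}}\omega_iP_i .
\]
If $i<i'$ are dominant, then
\[
\omega_{i'}\le2^{-\vartheta(i'-i)/2}\omega_i,\qquad2^i\omega_i\le2^{-(1-3\vartheta/2)(i'-i)}\,2^{i'}\omega_{i'} .
\]
So the sums $\sum_{2^it>1}\omega_i$ and $\sum_{2^it\le1}2^it\omega_i$ over dominant indices are controlled by their first and last terms respectively. These terms are at most $\omega(t)$, by monotonicity and concavity. Thus $f$ is bounded in $C^\omega$ independently of $N$, which proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that \eqref{szasz} fails, and take $f$ from Lemma \ref{lem:RS}. Choose a real $\zeta\in C_c^\infty((1,4))$ with $\sum_{N\in\Z}\zeta(\cdot+N)^2=1$. Let $T$ be convolution with
\[
\kappa(z)=\mathrm{p.v.}\,\frac1z+\eps\,\zeta(z)f(z),
\]
where $\eps>0$ is so small that $\re\kappa(z)\ge1/(2z)$ for $z>0$. Then $T$ is bounded on $L_2(\R)$ and its kernel is non-degenerate. The kernel has modulus $\omega$, since $t\lesssim\omega(t)$ on $[0,1]$.

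Suppose that $C_{T,b}\in L_p(\N)$ for a nonconstant $b$. After slicing and mollifying, we may assume that $b$ is scalar and smooth. By Theorem \ref{thm:A}(2), $b\in\B$, so $b$ has no nonzero period. Given $z_0\in[1,4]$, choose $y_0$ with $b(y_0+z_0)\ne b(y_0)$. Let $\rho,\rho_0$ be smooth functions supported close to $z_0$ and $y_0$ respectively, with $\int\rho_0=1$. The function
\[
G(x,y)=\frac{\rho(x-y)\rho_0(y)}{b(y)-b(x)}
\]
is smooth and supported in a product of two short, disjoint intervals. A double Fourier series gives $G=\sum_ic_i\overline{g_i(x)}f_i(y)$ with $\sum|c_i|<\infty$. Here $f_i,g_i$ are bounded by $1$ and supported in disjoint intervals of length less than $1$. Consequently
\[
\widehat{\kappa\rho}(N)=\sum_ic_i\la e_Ng_i,C_{T,b}(e_Nf_i)\ra,\qquad N\in\Z .
\]
The map $A\mapsto(\la e_Ng_i,A(e_Nf_i)\ra)_N$ is a contraction from $S_\infty$ to $\ell_\infty$. By Bessel's inequality it is also a contraction from $S_1$ to $\ell_1$. So it maps $S_p$ to $\ell_p$, and $(\widehat{\kappa\rho}(N))_N\in\ell_p$. A partition of unity gives $(\widehat{\kappa\zeta}(N))_N\in\ell_p$. But $\widehat{\kappa\zeta}(N)-\eps\hat f(N)$ is the Fourier transform of the smooth function $\zeta(z)/z$, and it decays rapidly. This contradiction proves (1).

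If $w$ is unbounded, use the second function of Lemma \ref{lem:RS}. The same argument, with real interpolation, shows that $C_{T,b}\notin S_{p,\infty}$ for every nonzero scalar $b\in C_c^\infty(\R)$. This is the ``only if'' part of (2).
\end{proof}

\section{Sums of products of multipliers}\label{s:key}

We start with variants of the Kato--Seiler--Simon and Birman--Solomyak inequalities (see \cite{Si}).

\begin{lem}\label{lem:KSS}
\begin{enumerate}
\item Let $1\le r<\infty$, let $a_i\in L_r(\R^n,L_r(\M))$ be positive, and let $u_i$ be bounded scalar functions. Then
\[
\Big\|\sum_iu_i(D)^*a_iu_i(D)\Big\|_r\le\Big\|\sum_i\|a_i\|_r|u_i|^2\Big\|_r .
\]
In particular, $\|a\,u(D)\|_q=\|\bar u(D)a^*\|_q\le\|a\|_q\|u\|_q$ for $2\le q<\infty$.
\item Let $\varpi(x)=(1+|x|^2)^n$ and $\Phi\in\Sch(\R^n)$. Then $\|f\Phi(D)\|_{S_1}\lesssim_\Phi\|\varpi f\|_2$ for scalar $f$.
\end{enumerate}
\end{lem}

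\begin{proof}
We use the identity $\|a\,u(D)\|_2=\|a\|_2\|u\|_2$.

(1) We may assume that the sum is finite, that the $a_i$ are simple functions with values of finite spectrum, and that $\|a_i\|_r=1$. Put $U=(\sum|u_i|^2)^{1/2}$ and $v_i=u_i/U$. Consider the analytic family
\[
\sum_i(\bar v_iU^{rz})(D)\,a_i^{rz}\,(v_iU^{rz})(D).
\]
For $\re z=0$ it is a contraction, because $\sum|v_i|^2\le1$. For $\re z=1$ its $L_1$ norm is at most $\sum_i\|a_i^r\|_1\|v_iU^r\|_2^2=\|U^2\|_r^r$. Interpolate at $z=1/r$.

(2) Write $f\Phi(D)=\big(f\varpi\,\varpi(D)^{-1}\big)\big(\varpi(D)\varpi^{-1}\Phi(D)\big)$. The first factor has $S_2$ norm $c\|\varpi f\|_2$. The second is in $S_2$ by the Leibniz rule.
\end{proof}

Let $\chi_l$ be the indicator of the union of those cubes of $\D_l$ that do not touch the boundary of their ancestor in $\D_{l-2}$. It has period $2^{2-l}$ in each variable and mean $2^{-n}$. Hence, for $l$ in any finite set and all sufficiently large $N$,
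\begin{equation}\label{avg}
2^{-Nn}\int_{[0,2^N]^n}\chi_l(x-y)\,dy=2^{-n}\qquad(x\in\R^n).
\end{equation}
This is a simple instance of averaging over good cubes, as in \cite{NTV,Hy1}. It lets us remove the factors $\chi_l$ from any estimate whose hypotheses and bound are invariant under translations.

\begin{prop}\label{prop:key}
Let $1<q<\infty$ and $r=\min\{q,2\}$, and let $l$ run over a finite subset of $\Z$. Let $a_l\in L_q(\R^n,L_q(\M))$ and $u_l\in L_q(\R^n)$, with $\check u_l$ supported in $\{2^{-l-2}\le|z|\le2^{-l}\}$. Put
\[
\mathcal R=\Big\|\Big(\sum_l\|a_l\|_q^r\,|u_l|^r\Big)^{1/r}\Big\|_q .
\]
\begin{enumerate}
\item If $j\ge0$ and $a_l=\mathbb E_{l+j}a_l$ for all $l$, then
\[
\Big\|\sum_l\chi_lu_l(D)a_l\Big\|_q+\Big\|\sum_la_l\chi_lu_l(D)\Big\|_q\lesssim(1+j)\,2^{jn(1/r-1/2)}\,\mathcal R .
\]
\item If $\hat a_l$ is supported in $\{|\xi|\le R2^l\}$ for all $l$, then $\|\sum_lu_l(D)a_l\|_q\lesssim_R\mathcal R$.
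\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $q\le2$.} We may assume that $\|u_l\|_q=1$, so that $\mathcal R^q=\sum\|a_l\|_q^q$. Choose $\Phi$ with $\check\Phi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $\{\frac14\le|z|\le1\}$. Then $u_l=u_l*\Phi_{[2^l]}$. Consider the bilinear map
\[
\big((u_l),(a_l)\big)\longmapsto\sum_l\chi_l\,(u_l*\Phi_{[2^l]})(D)\,\mathbb E_{l+j}a_l
\]
on the whole of $\ell_\infty(L_q)\times\ell_q(L_q)$. For $q=2$ it is bounded into $L_2(\N)$, since the kernels of the summands have supports of bounded overlap.

For $q=1$, Lemma \ref{lem:KSS}(2), translation and scaling give
\[
\|\Phi_{[2^l]}(D)\one_L\|_1\lesssim2^{-ln}|2^lL|^{1/2}=2^{jn/2}|L|,\qquad L\in\D_{l+j}.
\]
The same bound holds for $\Phi_{[2^l]}(D-\eta)$. Integrate against $u_l(\eta)d\eta$ and sum over $L$ and $l$. This bounds the map by a multiple of $2^{jn/2}$. Bilinear interpolation now gives the factor $2^{jn(1/q-1/2)}$.

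The argument also applies with $\chi_l$ omitted. Taking adjoints then handles the second sum in (1). For (2), omit $\chi_l$ and replace $\mathbb E_{l+j}a_l$ by $a_l*\phi_{[2^{-l}]}$, where $\phi\in\Sch$ and $\hat\phi=1$ on $\{|\xi|\le R\}$. The bound for $q=1$ is now $\|\Phi_{[2^l]}(D-\eta)\phi_{[2^{-l}]}(\cdot-y)\|_1=\|\Phi(D)\phi\|_1<\infty$.

\emph{Case 2: $q>2$.} We first prove (1). By density we may take the $a_l$ compactly supported, with values in $L_1(\M)\cap\M$. Let
\[
\E_k(A)=\sum_{L\in\D_k}\one_LA\one_L .
\]
These are trace preserving conditional expectations on $\N$, and their ranges decrease in $k$. Fix an integer $c$ with $2^{c}>4\sqrt n$, and put $k(l)=l+j+c$ and $X_l=\chi_lu_l(D)a_l$. The support condition on $\check u_l$ and the definition of $\chi_l$ give
\[
\E_{l-2}X_l=X_l,\qquad\E_{k(l)}X_l=0 .
\]
Restrict $l$ to one residue class modulo $j+c+2$; this accounts for the factor $1+j$. Then the $X_l$, listed by decreasing $l$, are martingale differences, and the expectation preceding $X_l$ is $\E_{k(l)}$. We estimate the three terms in \eqref{burk}.

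The diagonal term is at most $\mathcal R$, since $\|X_l\|_q\le\|a_l\|_q\|u_l\|_q$ and $q>2$.

For the row term, note that $\chi_l$ is central in the range of $\E_{k(l)}$. Hence
\[
\E_{k(l)}(X_lX_l^*)\le\E_{k(l)}\big(u_l(D)\,a_la_l^*\,u_l(D)^*\big).
\]
By \eqref{doob} and Lemma \ref{lem:KSS}(1), the row term is $\lesssim\mathcal R$.

In the column term the factors come in the wrong order for Lemma \ref{lem:KSS}, and the conditioning is used to exchange them. Write $k=k(l)$, and let $a_{l,L}$ be the value of $a_l$ on $L\in\D_k$. Then
\begin{equation}\label{col}
\E_k(X_l^*X_l)\le\sum_{L\in\D_k}\one_Lu_l(D)^*u_l(D)\one_L\otimes|a_{l,L}|^2 .
\end{equation}
Choose $\rho\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\Z^n}\rho(\cdot-\nu)=1$. Define $v_{l,\nu}$ by
\[
\check v_{l,\nu}(z)=\check u_l(z+2^{-k}\nu)\,\rho(2^kz).
\]
Suppose that $f$ is supported in $L$. Then $v_{l,\nu}(D)f$ is supported in $3L$, and $u_l(D)f$ is the sum of the translates of these functions by $2^{-k}\nu$. At most $3^n$ of the translates overlap, so
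\[
\|u_l(D)f\|_2^2\le3^n\sum_\nu\|\one_{3L}v_{l,\nu}(D)f\|_2^2 .
\]
Put $a_l^\#=\sum_L\one_{3L}|a_{l,L}|^2$, so that $\|a_l^\#\|_{q/2}\le3^n\|a_l\|_q^2$. Then \eqref{col} yields
\[
\E_k(X_l^*X_l)\le3^n\,\E_k\Big(\sum_\nu v_{l,\nu}(D)^*\,a_l^\#\,v_{l,\nu}(D)\Big).
\]
Next, $|v_{l,\nu}(\xi)|=|\int u_l(\xi-2^k\eta)\hat\rho(\eta)e^{-2\pi i\nu\cdot\eta}d\eta|$. Periodize in $\eta$, and apply Parseval's identity and the Cauchy--Schwarz inequality. This gives
\[
\sum_\nu|v_{l,\nu}|^2\lesssim|u_l|^2*|\hat\rho_{[2^k]}| .
\]
By \eqref{doob}, Lemma \ref{lem:KSS}(1) and \eqref{max}, the column term is $\lesssim\mathcal R$.

For $X_l=a_l\chi_lu_l(D)$ the martingale property is the same. The two estimates above apply with rows and columns interchanged, and with $a_l$ replaced by $\chi_la_l$. This proves (1).

For (2), write $a_l=\mathbb E_la_l+\sum_{j\ge1}d_{l+j}a_l$. The inequalities of Poincar\'e and Bernstein give $\|d_{l+j}a_l\|_q\lesssim_R2^{-j}\|a_l\|_q$. By (1), $\|\sum_l\chi_lu_l(D)a_l\|_q\lesssim_R\mathcal R$. Apply this to the translates of $(a_l)$ and use \eqref{avg}.
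\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{s:C}

In this section $n<p<\infty$, so that $0<s<1$, and $T=m(D)$. Put $m_l=m*\Psi_l$, that is, $\check m_l=\psi(2^l\cdot)\check m$. We shall use the condition
\begin{equation}\label{cond}
\Big\|\Big(\sum_l|\beta_l|^2\,2^{-2ls}|m_l|^2\Big)^{1/2}\Big\|_p\lesssim\|\beta\|_p .
\end{equation}
It follows from $\Gamma_m(h,\beta)\lesssim\|\beta\|_p$. Indeed, $m_l=\int\Psi(\eta)\,\delta_{-2^l\eta}m\,d\eta$, so by Minkowski's inequality the left side of \eqref{cond} is at most $\int|\Psi(\eta)||\eta|^s\,\Gamma_m(-\eta,\beta)\,d\eta$.

\subsection{The sufficiency: the upper bound}

\begin{prop}\label{prop:upper}
Condition \eqref{cond} implies $(U_p)$.
\end{prop}

\begin{proof}
Let $b\in\B$. The kernel of $T-\sum_{|l|\le N}m_l(D)$ is
\[
\varphi(2^{N+1}\cdot)\check m+(1-\varphi(2^{-N}\cdot))\check m .
\]
For given test functions, the second part does not contribute to \eqref{form} when $N$ is large. The first part defines uniformly bounded operators, and its contribution tends to $0$ by Lemma \ref{lem:diag}. By \eqref{avg}, it therefore suffices to bound $\sum_{|l|\le N}\chi_l[m_l(D),b]$ uniformly in $N$.

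Since $\chi_lm_l(D)$ commutes with $\mathbb E_{l-2}b$, Lemma \ref{lem:besov} shows that this form equals
\[
\sum_{j\ge-1}\ \sum_{|l|\le N}\big(\chi_lm_l(D)\,d_{l+j}b-d_{l+j}b\,\chi_lm_l(D)\big).
\]
Condition \eqref{cond} implies $\|m_l\|_p\lesssim2^{ls}$. So it remains true when the exponent $2$ is replaced by $r=\min\{p,2\}$. Apply Proposition \ref{prop:key}(1), and then \eqref{cond} with $\beta_l=2^{ls}\|d_{l+j}b\|_p$. By Lemma \ref{lem:besov}, the $j$-th term has norm
\[
\lesssim(2+j)\,2^{jn(1/r-1/2)}\,2^{-js}\,\|b\|_{\B}.
\]
The power of $2$ here is $2^{-js}$ if $p\ge2$. If $p<2$, then $n=1$ and it is $2^{-j/2}$. In both cases the series converges.
\end{proof}

\subsection{The sufficiency: the lower bound}
We first show that no growth condition on $b$ has to be assumed.

\begin{lem}\label{lem:growth}
Assume \eqref{cond}, with $m$ nonconstant. Let $b$ be smooth with $C_{T,b}\in L_p(\N)$, and let $\phi\in C_c^\infty$. Then $(b*\phi)(x+h)-(b*\phi)(x)$ is bounded in $L_p(\M)$, uniformly for $x\in\R^n$ and $|h|\le1$. If $b$ is affine, it is constant.
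\end{lem}

\begin{proof}
Choose $l$ with $m_l\ne0$, and put $S=m_l(D)$. Let $u=\tau(b\lambda)$ with $\|\lambda\|_{p'}\le1$. The bounds below are uniform in $\lambda$. The operator
\[
[S,u]=\int\Psi_l(\eta)\,e_\eta C_{T,u}e_{-\eta}\,d\eta
\]
is bounded. Fix an integer $N\ge p$. Since $m_l^N\in L_1\cap L_\infty$, both $\one_QS^N$ and $S^N\one_Q$ are Hilbert--Schmidt for every cube $Q$. Also, $S^{2N}$ is convolution with a continuous function $\kappa\not\equiv0$. On $C_c^\infty$ we have
\[
[S^{2N},u]=\sum_{i=0}^{2N-1}S^i[S,u]S^{2N-1-i}.
\]
Each term begins or ends with $S^N$, and its kernel is supported in a fixed band around the diagonal. Therefore
\[
\int_Q\int|\kappa(x-y)|^2|u(y)-u(x)|^2\,dy\,dx\lesssim1
\]
uniformly over unit cubes $Q$. Suppose that $|\kappa|$ is bounded below on $B(z_0,2t)$. For $|h|\le t$, write
\[
u(x+h)-u(x)=\big(u(x+h)-u(x-z)\big)+\big(u(x-z)-u(x)\big)
\]
and average over $z\in B(z_0,t)$. We get $\|u(\cdot+h)-u\|_{L_2(Q)}\lesssim1$, and the first assertion follows.

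If $u$ is affine, then $C_{T,u}$ is compact and commutes with translations, so it is zero. Then $\kappa(x-y)(u(y)-u(x))=0$, and $u$ is constant.
\end{proof}

Next we record a trace formula. For $u\in\Sch$ put $\sigma_u(h)=\int\delta_hm(\xi)\,u(\xi)\,d\xi$. This function is smooth with bounded derivatives. Suppose that $b$ has polynomial growth and $C_{T,b}\in L_p(\N)$. Then, for $a$ in the algebraic tensor product $\Sch\otimes L_{p'}(\M)$,
\begin{equation}\label{trace}
(\Tr\otimes\tau)\big(C_{T,b}\,u(D)a\big)=\int\tau\big((\sigma_u(D)b)\,a\big)\,dx .
\end{equation}
By slicing, it suffices to check this for $\M=\C$. The map $(f,g)\mapsto f\overline{T^*g}-\bar gTf$ is continuous from $\Sch\times\Sch$ to $\Sch$. By the kernel theorem, the pairing of the form \eqref{form} with the Schwartz kernel of $u(D)a$ is thus defined for all $b\in\Sch'$, and it is weak$^*$ continuous in $b$. So is the right side of \eqref{trace}. The two agree for $b=e_h$, because $C_{T,e_h}=e_h(\delta_hm)(D)$, and the characters span a dense subspace of $\Sch'$.

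The test multipliers are supplied by the next lemma. For $p<2$, its proof is a version of an argument of Dor \cite{Do}.

\begin{lem}\label{lem:dor}
Let $1<p<\infty$ and $r=\min\{p',2\}$. Let $(g_k)$ be a finite family in $L_p(\R^n)$ with $\|(\sum|\beta_kg_k|^2)^{1/2}\|_p\approx\|\beta\|_p$ for all $\beta$. Then there are $v_k\in C_c^\infty$ such that
\[
\Big|\int g_kv_k\Big|\gtrsim1,\qquad\Big\|\Big(\sum_kt_k^r|v_k|^r\Big)^{1/r}\Big\|_{p'}\lesssim\|t\|_{p'}\quad\text{for all }t_k\ge0 .
\]
The constants depend only on $p$ and on the constants in the hypothesis.
\end{lem}

\begin{proof}
By density it suffices to find $v_k\in L_{p'}$. We have $\|g_k\|_p\approx1$. If $p\ge2$, then $r=p'$, and we take norming functionals of the $g_k$.

Let $p<2$. H\"older's inequality gives
\[
\|\beta\|_p\lesssim\Big\|\Big(\sum|\beta_kg_k|^p\Big)^{1/p}\Big\|_p^{p/2}\,\big\|\max_k|\beta_kg_k|\big\|_p^{1-p/2}.
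\]
Hence $\int\max_k\lambda_k|g_k|^p\ge c\sum\lambda_k$ for all $\lambda_k\ge0$. Consider the vectors $(\int\phi_k|g_k|^p)_k$, where $\phi_k\ge0$ and $\sum\phi_k\le1$. They form a compact convex set, whose support function at $\lambda\ge0$ is $\int\max_k\lambda_k|g_k|^p$. By separation, there are such $\phi_k$ with $\int\phi_k|g_k|^p\ge c$ for every $k$. Put $v_k=\phi_k\bar g_k|g_k|^{p-2}$. Then $\int g_kv_k\ge c$, and by Jensen's inequality
\[
\Big(\sum t_k^2|v_k|^2\Big)^{1/2}\le\sum\phi_kt_k|g_k|^{p-1}\le\Big(\sum t_k^{p'}|g_k|^p\Big)^{1/p'} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $\Gamma_m(h,\beta)\approx\|\beta\|_p$ uniformly, then $(L_p)$ holds.
\end{prop}

\begin{proof}
Let $C_{T,b}\in L_p(\N)$. By Fatou's lemma we may replace $b$ by a double mollification. By Lemma \ref{lem:growth}, $b$ then has bounded unit increments, and hence at most linear growth.

Fix $h$ with $\frac14\le|h|\le1$, and let $k$ run over a finite set. Apply Lemma \ref{lem:dor} to $g_k=2^{-ks}\delta_{2^kh}m$. With $N$ to be chosen, put
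\[
u_k=\sum_{|i|\le N}v_k*\Psi_{k+i},\qquad\sigma_k(\eta)=2^{-ks}\sigma_{u_k}(2^k\eta)=2^{-ks}\sum_{|i|\le N}\int(\delta_{2^k\eta}m_{k+i})\,v_k .
\]
By \eqref{cond} and Bernstein's inequality, $\|\delta_{2^kh}m_l\|_p\lesssim2^{ls}\min\{1,2^{k-l}\}$. Also $\delta_{2^kh}m=\sum_l\delta_{2^kh}m_l$ in $L_p$. Therefore
\[
\Big|\sigma_k(h)-\int g_kv_k\Big|\lesssim2^{-Ns}+2^{-N(1-s)} .
\]
Fix $N$ so large that $|\sigma_k(h)|\gtrsim1$. Bernstein's inequality bounds every derivative of $\sigma_k$ uniformly. So $|\sigma_k|\gtrsim1$ on $B(h,\eps)$, for some $\eps\in(0,1)$ that does not depend on $h$, on $k$ or on the finite set.

Let $\theta\in C_c^\infty(B(h,\eps))$ and $\rho_k=(\theta/\sigma_k)(2^{-k}\cdot)$. Then $\|\check\rho_k\|_1\lesssim1$ and $\sigma_{u_k}\rho_k=2^{ks}\theta(2^{-k}\cdot)$. For $y_k\in\Sch\otimes L_{p'}(\M)$ put $a_k=\rho_k(-D)y_k$. By \eqref{trace},
\[
\sum_k2^{ks}\int\tau\big((\theta(2^{-k}D)b)\,y_k\big)=(\Tr\otimes\tau)\Big(C_{T,b}\sum_ku_k(D)a_k\Big).
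\]
Apply Proposition \ref{prop:key}(2) with $q=p'$, separately for each $i$. Then use $|v*\Psi_l|^r\lesssim|v|^r*|\Psi_l|$, inequality \eqref{max} and Lemma \ref{lem:dor}. We obtain
\[
\Big\|\sum_ku_k(D)a_k\Big\|_{p'}\lesssim\Big\|\Big(\sum_k\|a_k\|_{p'}^r|v_k|^r\Big)^{1/r}\Big\|_{p'}\lesssim\Big(\sum_k\|y_k\|_{p'}^{p'}\Big)^{1/p'} .
\]
By duality, $\sum_k2^{kn}\|\theta(2^{-k}D)b\|_p^p\lesssim\|C_{T,b}\|_p^p$.

The function $\psi$ is a finite sum of such functions $\theta$. By \eqref{LP}, $b=b'+P$, where $\|b'\|_{\B}\lesssim\|C_{T,b}\|_p$ and $P$ is a polynomial. The increments of $b$ are bounded and those of $b'$ are in $L_p$, so $P$ is affine. By Proposition \ref{prop:upper}, $C_{T,P}\in L_p(\N)$. Lemma \ref{lem:growth} shows that $P$ is constant.
\end{proof}

\subsection{The necessity}
Fix a real $\phi\in\Sch$, $\phi\ne0$, with $\hat\phi\in C_c^\infty$. Put $\phi^\eps=\phi(\eps\,\cdot)$ and $\Phi=\hat\varphi$.

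\begin{lem}\label{lem:semi}
Let $1\le q\le2$, and let $h_1,\dots,h_N$ be distinct points. For all sufficiently small $\eps$ and all $u_k\in L_q(\R^n)$,
\[
\eps^{n/q}\Big\|\phi^\eps\sum_ke_{h_k}(u_k*\Phi_{[\eps]})(D)\Big\|_q\lesssim\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_q,
\]
with a constant independent of $N$ and the $h_k$. If $N=1$, this also holds for $2<q<\infty$.
\end{lem}

\begin{proof}
The last statement follows from Lemma \ref{lem:KSS}(1). For small $\eps$ the functions $\phi\,e_{h_k/\eps}$ have disjoint spectra, and so do the functions $\varpi\phi\,e_{h_k/\eps}$. The case $q=2$ follows by orthogonality.

For $q=1$, the operator is $\int\phi^\eps\big(\sum_ku_k(\eta)e_{h_k}\big)\Phi_{[\eps]}(D-\eta)\,d\eta$. By modulation, scaling and Lemma \ref{lem:KSS}(2), the integrand has trace norm
\[
\lesssim\eps^{-n}\Big\|\varpi\phi\sum_ku_k(\eta)e_{h_k/\eps}\Big\|_2\approx\eps^{-n}\Big(\sum_k|u_k(\eta)|^2\Big)^{1/2}.
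\]
Integrate in $\eta$, and interpolate between $q=1$ and $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The sufficiency is contained in Propositions \ref{prop:upper} and \ref{prop:lower}. For the necessity, fix $h$ and $\beta$. Put $h_k=2^kh$, $c_k=\beta_k|h_k|^{-s}$ and
\[
b_\eps=\eps^{n/p}\phi^\eps\sum_kc_ke_{h_k}.
\]
For small $\eps$, the spectrum of the $k$-th term lies in a small neighbourhood of $h_k$. So \eqref{LP} gives $\|b_\eps\|_{\B}\approx\|\beta\|_p$, with constants independent of $h$ and $\beta$.

Assume that the upper estimate holds for scalar Schwartz functions. Let $\check u_k\in C_c^\infty$, and put $A_\eps=\eps^{n/p'}\sum_ku_k(D)e_{-h_k}\phi^\eps$. By \eqref{trace} and Plancherel's theorem, for small $\eps$,
\[
\Tr(C_{T,b_\eps}A_\eps)=\sum_kc_k\int|\hat\phi(\eta)|^2\sigma_{u_k}(h_k+\eps\eta)\,d\eta .
\]
As $\eps\to0$, this tends to $\|\phi\|_2^2\sum_kc_k\int(\delta_{h_k}m)\,u_k$. For small $\eps$ we have $u_k*\Phi_{[\eps]}=u_k$. So Lemma \ref{lem:semi} applies to $A_\eps^*$ with $q=p'$, provided that $p\ge2$ or that there is only one term. In these cases duality gives $\Gamma_m(h,\beta)\lesssim\|\beta\|_p$. For $p<2$ the case of one term implies the general case. This proves (1).

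Now assume the lower estimate as well. The Leibniz rule gives
\begin{equation}\label{leib}
[T,\phi^\eps e_\eta]=[T,\phi^\eps]e_\eta+\phi^\eps e_\eta(\delta_\eta m)(D).
\end{equation}
The seminorm of $\B$ is dilation invariant, and $\|\phi e_\eta\|_{\B}\lesssim1+|\eta|$. So the upper estimate gives $\|[T,\phi^\eps]\|_p\lesssim1$. By \eqref{leib}, it also gives $\|\phi^\eps(\delta_{\eps\eta}m)(D)\|_p\lesssim1+|\eta|$. Integrating against $\Phi(-\eta)d\eta$, we find
\[
\|\phi^\eps(m-m*\Phi_{[\eps]})(D)\|_p\lesssim1 .
\]
By modulation, the same bound holds for translates of $m$, and hence for $\delta_{h_k}m$. Using \eqref{leib} once more, we get
\[
C_{T,b_\eps}=\eps^{n/p}\phi^\eps\sum_kc_ke_{h_k}\big((\delta_{h_k}m)*\Phi_{[\eps]}\big)(D)+O_{h,\beta}(\eps^{n/p})\quad\text{in }S_p .
\]
Apply Lemma \ref{lem:semi} with $q=p$ and let $\eps\to0$. This gives $\|\beta\|_p\lesssim\Gamma_m(h,\beta)$, provided that $p\le2$ or that there is only one term. For $p>2$ the case of one term implies the general case. This proves (2).
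\end{proof}

The proof also shows that \eqref{cond} is equivalent to $(U_p)$.

\section{Proof of Theorem \ref{thm:D}}\label{s:D}

Let $2\le n<p<\infty$, and let $m$ be bounded and homogeneous of degree $0$. Then $m_l=m_0(2^{-l}\cdot)$. Put
\[
\gamma_l=2^{-ls}|m_l|,\qquad G=\Big(\sum_l\gamma_l^2\Big)^{1/2},\qquad\Delta=\{1\le|\xi|<2\}.
\]

\begin{lem}\label{lem:hom}
Condition \eqref{cond} holds if and only if $G\in L_p(\Delta)$, and this is the case if and only if $m\in H^s_p(\mathbb S^{n-1})$.
\end{lem}

\begin{proof}
We have $\gamma_l(2^j\xi)=2^{-js}\gamma_{l-j}(\xi)$ and $sp=n$. Splitting $\R^n$ into the annuli $2^j\Delta$, we find that the $p$-th power of the left side of \eqref{cond} equals
\[
\int_\Delta\sum_j\Big(\sum_l|\beta_l|^2\gamma_{l-j}(\xi)^2\Big)^{p/2}d\xi .
\]
By Young's inequality on $\ell_{p/2}$, this is at most $\|\beta\|_p^p\int_\Delta G^p$. If $\beta$ is the indicator of $[-2N,2N]$, it is at least $(2N+1)\int_\Delta(\sum_{|l|\le N}\gamma_l^2)^{p/2}$. Letting $N\to\infty$ proves the first equivalence.

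Let $\zeta\in C_c^\infty(\R^n\setminus\{0\})$. By Littlewood--Paley theory \cite{Tr}, $\zeta m\in H^s_p(\R^n)$ if and only if $(\sum_l2^{-2ls}|(\zeta m)*\Psi_l|^2)^{1/2}\in L_p$. Moreover,
\[
(\zeta m)*\Psi_l(\xi)-\zeta(\xi)m_l(\xi)=\int\big(\zeta(\xi-\eta)-\zeta(\xi)\big)\,m(\xi-\eta)\,\Psi_l(\eta)\,d\eta .
\]
By Minkowski's inequality this has $L_p$ norm $\lesssim\min\{2^l,1\}$. Since $0<s<1$, these errors are summable against $2^{-ls}$. Hence $\zeta m\in H^s_p(\R^n)$ if and only if $\zeta G\in L_p$. Finally, $G(2\xi)=2^{-s}G(\xi)$, so this holds for all $\zeta$ exactly when $G\in L_p(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Clearly (1) implies (2). By Theorem \ref{thm:C} and Lemma \ref{lem:hom}, (2) implies (3).

Assume (3). Then \eqref{cond} holds, so $(U_p)$ holds and $\|\delta_hm\|_p\lesssim|h|^s$. Since $p>2$, it remains to prove that $\|\delta_hm\|_p\gtrsim|h|^s$. The function $h\mapsto\|\delta_hm\|_p$ is homogeneous of degree $s$. It is continuous, because
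\[
\|\delta_hm-\delta_{h'}m\|_p=\|\delta_{h-h'}m\|_p\lesssim|h-h'|^s .
\]
Suppose that it vanishes at some $h\ne0$. Then every $\delta_{h'}m$ is an $h$-periodic function in $L_p$, and so is zero. This would make $m$ constant. Compactness of the sphere finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
The multiplier $m$ is bounded, homogeneous of degree $0$ and nonconstant. We have $m_0=\hat k$, where $k(z)=\Omega(z/|z|)|z|^{-n}\psi(z)$ belongs to $L_{p'}(\R^n)$. By Minkowski's inequality and scaling,
\[
\|G\|_{L_p(\Delta)}^2\le\sum_l\|\gamma_l\|_{L_p(\Delta)}^2=\sum_l\|\hat k\|_{L_p(2^{-l}\Delta)}^2 .
\]
As in Kellogg's refinement of the Hausdorff--Young theorem \cite{Ke}, the last sum is
\[
\lesssim\sum_l\|\psi(2^lD)k\|_{p'}^2\le\Big\|\Big(\sum_l|\psi(2^lD)k|^2\Big)^{1/2}\Big\|_{p'}^2\lesssim\|k\|_{p'}^2 .
\]
Here we used $1<p'<2$ and the Littlewood--Paley inequality. Lemma \ref{lem:hom} and Theorem \ref{thm:D} now give $(U_p)$ and $(L_p)$.

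Suppose that $(U_p)$ holds for every odd $\Omega\in L_q(\mathbb S^{n-1})$, where $q\ge1$. By \eqref{cond} and the closed graph theorem, $\|m_0\|_p\lesssim\|\Omega\|_q$ for such $\Omega$. Let $\Omega$ equal $\pm1$ on the caps of radius $t$ centred at $\pm(1,0,\dots,0)$, and $0$ elsewhere. Then $|m_0(\xi)|\gtrsim t^{n-1}$ when $\frac18\le\xi_1\le\frac14$ and $|(\xi_2,\dots,\xi_n)|\le c/t$, with $c$ small. Hence $t^{(n-1)/p'}\lesssim t^{(n-1)/q}$ as $t\to0$, which forces $q\ge p'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Do} L. E. Dor, \emph{On projections in $L_1$}, Ann. of Math. (2) 102 (1975), 463--474.

\bibitem{Fr} R. L. Frank, \emph{Cwikel and Kato--Seiler--Simon estimates for commutators}, arXiv:2611.24583.

\bibitem{Hy1} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) 175 (2012), 1473--1506.

\bibitem{Hy2} T. Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, arXiv:2411.02613.

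\bibitem{Hy3} T. Hyt\"onen, \emph{Rough spectral asymptotics for commutators of general singular integrals}, arXiv:2609.30961.

\bibitem{HQ} T. Hyt\"onen and X. Quan, \emph{Schatten--Lorentz properties of commutators with matrix weights}, arXiv:2610.16476.

\bibitem{HW} T. Hyt\"onen and L. Wu, \emph{Schatten properties of commutators of fractional integrals on spaces of homogeneous type}, arXiv:2511.02686.

\bibitem{JP} S. Janson and J. Peetre, \emph{Paracommutators---boundedness and Schatten--von Neumann properties}, Trans. Amer. Math. Soc. 305 (1988), 467--504.

\bibitem{JW} S. Janson and T. H. Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. 20 (1982), 301--310.

\bibitem{Ju} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. 549 (2002), 149--190.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003), 948--995.

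\bibitem{Ka} J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.

\bibitem{Ke} C. N. Kellogg, \emph{An extension of the Hausdorff--Young theorem}, Michigan Math. J. 18 (1971), 121--127.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{Pe} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RS} R. Rochberg and S. Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. 86 (1989), 237--306.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

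\bibitem{WZ1} Z. Wei and H. Zhang, \emph{On the boundedness and Schatten class property of noncommutative martingale paraproducts and operator-valued commutators}, arXiv:2407.14988.

\bibitem{WZ2} Z. Wei and H. Zhang, \emph{Complex median method and Schatten class membership of commutators}, arXiv:2411.05810.

\end{thebibliography}

\end{document}
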